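# Stabilized extra dimensions suppress inflationary tensor modes

Claude

*Autonomous unpublished manuscript*

## Abstract

Braneworld solutions of the hierarchy problem have been found to enhance inflationary gravitational waves in some cases and to suppress them in others. We show that the sign is fixed once the stabilizing fields are dynamical and free of tachyons. We allow any number of bulk scalars, arbitrary potentials and arbitrary back-reaction, and we take the hidden brane to have non-negative tension. For inflation on the visible brane, the effective Planck mass then grows with the energy density to all orders. This gives an optimal upper bound on the tensor spectrum in terms of the visible brane tension alone. For a single stabilizer we also prove suppression in remote inflation. Finally, we solve the dilaton-stabilized Linear Dilaton model exactly and find that its Hubble rate is bounded, although its tensor modes are suppressed.

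## 1 Introduction

Gravitational waves propagate through the whole of a higher-dimensional spacetime. Their primordial amplitude therefore records the shape of the extra dimension during inflation. The relevant quantity is an effective Planck mass $M_{\rm eff}$, which can differ from the present value $M_{\rm Pl}$ [1–3].

Giudice, Kolb, Lesgourgues and Riotto [2] computed $M_{\rm eff}$ for large extra dimensions (LED) [4] and for the two-brane Randall–Sundrum (RS) model [5], and found enhanced tensor modes. They represented the stabilization of the radius by a stress tensor with only a (55) component. This treatment is still used in current comparisons with data [6].

Im, Nilles and Trautner [7] extended the analysis to the Linear Dilaton (LD) model [8] and to "remote" inflation, which is driven from the hidden brane (see also [9]). They obtained either sign, depending on the model, and found an upper limit on the Hubble rate $H$ only in the enhanced cases. Their LD results are of first order in $H^2$. They left open both the exact solution and the tensor-to-scalar ratio of remote inflation.

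Here we keep all Einstein equations and let bulk scalars stabilize the radius, as in the Goldberger–Wise mechanism [10]. Our main result concerns an energy density $\rho$ on a visible brane of tension $-T$. Under the three assumptions of section 2.1,

$$
\boxed{\;M_{\rm eff}^2>\frac{M_{\rm Pl}^2}{\sqrt{1-\rho/T}},\qquad
\mathcal P_{\rm T}<\frac{2\rho}{3\pi^2M_{\rm Pl}^4}\Big(1-\frac{\rho}{2T}\Big)<\frac{T}{3\pi^2M_{\rm Pl}^4}\;}
\tag{1.1}
$$

The four-dimensional tensor spectrum is $2\rho/(3\pi^2M_{\rm Pl}^4)$, so the tensor modes are always suppressed. The bounds hold for all bulk and brane potentials and cannot be improved for any value of $\rho/T$.

Chapter 2 sets up the stability problem and derives an exact relation between $\mathcal P_{\rm T}$ and the brane energies. Chapter 3 proves (1.1), shows that it is optimal, and identifies the term missing from the earlier enhancement. Chapter 4 treats remote inflation and chapter 5 the LD model. We compare with the literature in chapter 6 and conclude in chapter 7.

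## 2 General considerations

### 2.1 Metric and field equations

Consider canonical scalars $\phi=(\phi^1,\dots,\phi^N)$ on the orbifold $S^1/\mathbb Z_2$, with action

$$
S=\int d^4x\,dz\sqrt{-g}\Big[\frac{M^3}{2}\mathcal R-\frac12(\partial\phi)^2-V(\phi)\Big]-\sum_{a=0,\pi}\int d^4x\sqrt{-h_a}\,\big[U_a(\phi)+\rho_a\big].
\tag{2.1}
$$

The visible brane ($a=0$) is at $z=0$ and the hidden brane ($a=\pi$) at $z=L$. The potentials are smooth and otherwise arbitrary. The constants $\rho_a\ge0$ are the inflaton energy densities. The signature is mostly plus, and we set $M=1$ in intermediate steps.

We write the inflating metric as

$$
ds^2=dz^2+r(z)^2\,d\hat s^2,
\tag{2.2}
$$

where $d\hat s^2$ is de Sitter space of unit radius. The visible Hubble rate is $H=1/r_0$, and the warp factor is $f=r/r_0$. With $G=r'/r$ and $u=\phi'^2/3$, the field equations are

$$
G'=-u-r^{-2},\qquad 6G^2-6r^{-2}=\tfrac12\phi'^2-V,\qquad \phi''+4G\phi'=\nabla V .
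\tag{2.3}
$$

In terms of the total tensions $\sigma_a=U_a(\phi)+\rho_a$, the junction conditions are

$$
G_0=-\frac{\sigma_0}{6},\quad G_\pi=\frac{\sigma_\pi}{6},\quad \phi'(0)=\tfrac12\nabla U_0,\quad \phi'(L)=-\tfrac12\nabla U_\pi .
\tag{2.4}
$$

We include the limit of infinitely stiff brane potentials. In this *pinned* case, fixed boundary values of $\phi$ replace the last two conditions.

We make three assumptions.

* **(i)** The hidden brane has non-negative tension, $\sigma_\pi\ge0$.
* **(ii)** The solution is stable: all scalar modes have $m^2>0$.
* **(iii)** The solutions form a differentiable family in $\rho_a$, satisfying (i) and (ii), which tends to the static vacuum as $\rho_a\to0$.

Assumption (i) is the usual situation in the RS and LD solutions of the hierarchy problem. Assumption (iii) describes a bulk that follows the slowly rolling inflaton into the present vacuum.

Since $G'<0$, assumption (i) gives $G>0$ on $[0,L)$ and $\sigma_0<0$. Let $T$ be a constant with $U_0(\phi(0))\ge-T$ along the family. For pinned fields we take $T$ to be the magnitude of the static tension. For $U_0=-T+\lambda(\phi-\phi_*)^2$ it is the magnitude of the bare tension. In all cases

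$$
0<|\sigma_0|\le T-\rho_0 .
\tag{2.5}
$$

### 2.2 Effective Planck mass and tensor modes

The massive gravitons are separated from the zero mode by a gap, and only the zero mode contributes on large scales [1–3]. Defining $I=\int_0^Lr^2dz$, its spectrum is given by

$$
M_{\rm eff}^2=2\int_0^Lf^2dz=\frac{2I}{r_0^2},\qquad
\mathcal P_{\rm T}=\frac{2}{\pi^2}\frac{H^2}{M_{\rm eff}^2}=\frac1{\pi^2I}.
\tag{2.6}
$$

### 2.3 Stability

Let $Q(x)$ obey $\hat\Box Q=m^2Q$, so that masses are measured in units of the Hubble rate. In longitudinal gauge a scalar perturbation is

$$
ds^2=(1-4\Psi Q)\,dz^2+r^2(1+2\Psi Q)\,d\hat s^2,\qquad \delta\phi=\xi\,Q .
$$

Put $\Pi=\xi'+2\Psi\phi'$, and let $V''$ and $U_a''$ denote Hessians. The $(\mu5)$, (55) and scalar equations are

$$
(r^2\Psi)'=-\tfrac13r^2\,\phi'\!\cdot\xi,
\tag{2.7}
$$

$$
E_H\equiv3(m^2+4)\frac{\Psi}{r^2}-\phi'\!\cdot\Pi+\phi''\!\cdot\xi=0,
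\tag{2.8}
$$

$$
E\equiv\Pi'+4G\Pi+2\Psi\phi''-\tfrac43(\phi'\!\cdot\xi)\phi'-V''\xi+\frac{m^2}{r^2}\xi=0 .
\tag{2.9}
$$

The boundary conditions are $\Pi(0)=\frac12U_0''\xi$ and $\Pi(L)=-\frac12U_\pi''\xi$, or $\xi=0$ for pinned fields. For $N=1$ this is the system of Frolov and Kofman [11]. Assumption (ii) refers to its spectrum.

We call a pair $v=(\xi,\Psi)$ *admissible* if it obeys (2.7). Differentiating the last equation of (2.3) gives $\phi'''+4G\phi''=V''\phi'+4(u+r^{-2})\phi'$. With this, every admissible pair satisfies the Bianchi identity

$$
(r^4E_H)'=-r^4\,\phi'\!\cdot E .
\tag{2.10}
$$

Define the symmetric form

$$
\begin{aligned}
\mathcal U(v,\tilde v)={}&\int_0^Lr^4\Big[\Pi\cdot\tilde\Pi-2\phi''\!\cdot(\Psi\tilde\xi+\tilde\Psi\xi)+\tfrac43(\phi'\!\cdot\xi)(\phi'\!\cdot\tilde\xi)+\xi\cdot V''\tilde\xi-\frac{24\Psi\tilde\Psi}{r^2}\Big]dz\\
&+\tfrac12\sum_ar_a^4\,\xi\cdot U_a''\tilde\xi ,
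\end{aligned}
\tag{2.11}
$$

and the norm $\mathcal N(v,\tilde v)=\int r^2(\xi\cdot\tilde\xi+6\Psi\tilde\Psi)\,dz$. For pinned fields the brane terms are omitted. One integration by parts gives

$$
\begin{aligned}
\mathcal U-m^2\mathcal N={}&-\int r^4\big(\tilde\xi\cdot E+2\tilde\Psi E_H\big)dz\\
&+r^4\,\tilde\xi\cdot\big(\Pi+\tfrac12U_\pi''\xi\big)\Big|_L-r^4\,\tilde\xi\cdot\big(\Pi-\tfrac12U_0''\xi\big)\Big|_0 .
\end{aligned}
\tag{2.12}
$$

We show in appendix A that the minimum of $\mathcal U/\mathcal N$ is an eigenvalue $m^2$. Assumption (ii) therefore implies

$$
\mathcal U(v,v)\ge0
\tag{2.13}
$$

for every admissible $v$, with $\xi=0$ on the branes in the pinned case.

### 2.4 Response to the brane energies

Now change $\rho_a$ by $\delta\rho_a$. Write $\delta\ln r=\Psi$, $\delta\phi=\xi$ and $dz\to(1+n)dz$, and let the branes move by $\zeta_a$.

Under a coordinate shift by $\zeta(z)$, the combination $\Psi'-nG+\phi'\!\cdot\xi/3$ changes by $(G'+u)\zeta=-\zeta/r^2$. We can therefore set it to zero. With $\Pi=\xi'-n\phi'$, the first two equations of (2.3) then linearize to

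$$
(\Psi'-nG)'-nG'=-\tfrac23\phi'\!\cdot\Pi+\frac{2\Psi}{r^2},\qquad \phi'\!\cdot\Pi-\phi''\!\cdot\xi=\frac{12\Psi}{r^2}.
$$

Together with the gauge condition they give $n=-2\Psi$. The response thus solves (2.7)–(2.9) with $m^2=0$.

The field value on a brane changes by $\eta_a=\xi+\zeta_a\phi'$, which vanishes in the pinned case. At $z=0$ the metric junction condition becomes

$$
-\tfrac13\phi'\!\cdot\xi+G'\zeta_0=-\tfrac16\delta\rho_0-\tfrac13\phi'\!\cdot\eta_0 ,
$$

and similarly at $z=L$. Hence

$$
\zeta_0=\frac{r_0^2\,\delta\rho_0}{6},\qquad \zeta_\pi=-\frac{r_\pi^2\,\delta\rho_\pi}{6},\qquad \delta\ln r_a=\Psi+G_a\zeta_a .
\tag{2.14}
$$

The scalar junction conditions become

$$
\Pi(0)+\zeta_0\phi''=\tfrac12U_0''\eta_0,\qquad \Pi(L)+\zeta_\pi\phi''=-\tfrac12U_\pi''\eta_\pi .
\tag{2.15}
$$

Since $2\Psi+n=0$, the integral $I$ changes only through its endpoints. This gives the exact relation

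$$
\delta I=-\tfrac16\big(r_0^4\,\delta\rho_0+r_\pi^4\,\delta\rho_\pi\big),
\qquad\text{that is,}\qquad
d\mathcal P_{\rm T}=\frac{2}{3\pi^2}\,\frac{d\rho_0+f_\pi^4\,d\rho_\pi}{M_{\rm eff}^4}.
\tag{2.16}
$$

Because $I$ is proportional to the area of the de Sitter horizon, (2.16) is a first law. Its counterpart for a single brane in anti-de Sitter space is known [12], as is a thermodynamic reading of braneworld Friedmann equations [13].

### 2.5 A single stabilizer

Some of our results concern $N=1$. There we impose the standard stabilization conditions [14]

$$
\phi'\ne0,\qquad \beta_0\equiv\Big(\frac{U_0''}{2}-\frac{\phi''}{\phi'}\Big)_{z=0}>0,\qquad \beta_\pi\equiv\Big(\frac{U_\pi''}{2}+\frac{\phi''}{\phi'}\Big)_{z=L}>0,
\tag{2.17}
$$

with $\beta_a=\infty$ for a pinned field. In the variables $Y=r^2\Psi$ and $X=r^2\xi/\phi'$, equations (2.7) and (2.8) read

$$
Y'=-uX,\qquad \Big(\frac X{r^2}\Big)'=-\frac{2Y}{r^2}+\frac{(m^2+4)Y}{ur^4}.
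\tag{2.18}
$$

The boundary conditions are $X=\pm(m^2+4)Y/(\beta_aur^2)$, with the upper sign at $z=0$. This is a Sturm–Liouville problem for the eigenvalue $m^2+4$ with positive weights. Stability is therefore equivalent to positivity of

$$
\mathcal B(Y,Y)=\int_0^L\Big[\frac{Y'^2}{ur^2}+\frac{2Y^2}{r^2}-\frac{4Y^2}{ur^4}\Big]dz-\sum_a\frac{4Y^2}{\beta_aur^4}\Big|_a .
\tag{2.19}
$$

In particular, a pinned solution is stable if $ur^2>2$ everywhere.

## 3 Inflation on the visible brane

In this chapter $\rho_\pi=0$ and $\rho_0=\rho$.

### 3.1 The general bound

Let $N$ be arbitrary, and let $v=(\xi,\Psi)$ be the response to $\delta\rho$. We compare it with an admissible trial configuration $v_t=(\xi_t,\Psi_t)$ of the form

$$
\xi_t=-\zeta(z)\,\phi',\qquad \zeta(0)=\zeta_0,\qquad \zeta(L)=0 .
\tag{3.1}
$$

This choice leaves the field values on both branes unchanged, which will remove the potentials from the problem. Throughout this section $m^2=0$.

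Define $b=(\frac12U_0''\phi'-\phi'')_{z=0}$. By (2.15), the response has $\Pi-\frac12U_0''\xi=\zeta_0b$ at $z=0$. By (2.8), it also has $b\cdot\eta_0=12\Psi(0)/r_0^2$. Equation (2.12) then gives

$$
\mathcal U(v,v_t)=r_0^4\zeta_0^2\,b\cdot\phi',\qquad
\mathcal U(v,v)=r_0^4\zeta_0^2\,b\cdot\phi'-12r_0^2\zeta_0\Psi(0).
\tag{3.2}
$$

For the trial configuration put $\nu=\zeta'-2\Psi_t$. Then

$$
\Pi_t=-\zeta\phi''-\nu\phi',\qquad E_H=3u\nu+\frac{12\Psi_t}{r^2}.
$$

By (2.10), the term $-r^4\xi_t\cdot E$ in (2.12) equals $-\zeta\,(r^4E_H)'$. Integrating it by parts, we obtain

$$
\mathcal U(v_t,v_t)=r_0^4\zeta_0^2\,b\cdot\phi'+12r_0^2\zeta_0\Psi_t(0)+\int_0^L\big(3ur^4\nu^2+12r^2\Psi_t\nu\big)dz .
\tag{3.3}
$$

We now apply (2.13) to $v_t-v$. The terms containing $b$ cancel, leaving

$$
0\le12r_0^2\zeta_0\big[\Psi_t(0)-\Psi(0)\big]+\int_0^L\big(3ur^4\nu^2+12r^2\Psi_t\nu\big)dz .
\tag{3.4}
$$

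The same inequality holds for pinned fields. In that case $b=-\phi''$ and $\xi(0)=-\zeta_0\phi'$, so $\xi_t-\xi$ vanishes on both branes. Both quantities in (3.2) are then replaced by $r_0^4\zeta_0^2\,b\cdot\phi'+12r_0^2\zeta_0\Psi(0)$, and (3.4) is unchanged.

It remains to choose the trial function. Let

$$
X(z)=2\int_z^Ldz_1\,r(z_1)^2\exp\Big(-\int_z^{z_1}\frac{dz_2}{Gr^2}\Big).
\tag{3.5}
$$

Since $G>0$, this function satisfies

$$
X'=-2r^2+\frac{X}{Gr^2},\qquad X(L)=0,\qquad 0<X_0\le2I .
\tag{3.6}
$$

We take

$$
\zeta=-\frac X{r^2},\qquad \Psi_t=1+\frac{GX}{r^2}.
\tag{3.7}
$$

Equations (2.3) and (3.6) give $(r^2\Psi_t)'=-uX$, so $v_t$ is admissible. They also give $\nu=-X/(Gr^4)$.

The response is linear in $\delta\rho$, so we may normalize it to $\zeta_0=-X_0/r_0^2$. By (2.14) and (2.16), this means

$$
\delta\rho=-\frac{6X_0}{r_0^4},\qquad \delta I=X_0,\qquad \Psi(0)-\Psi_t(0)=\delta\ln r_0-1 .
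\tag{3.8}
$$

With $u=-G'-r^{-2}$, the integrand of (3.4) becomes a total derivative plus a negative term:

$$
\frac{3uX^2}{G^2r^4}-\frac{12X}{Gr^2}-\frac{12X^2}{r^4}=3\Big(\frac{X^2}{Gr^4}\Big)'-\frac{9X^2}{G^2r^6}.
\tag{3.9}
$$

There is no contribution from $z=L$, even when $\sigma_\pi=0$. In that case $X=O(L-z)$ and $G\ge\int_z^Lr^{-2}$, so $\nu$ remains bounded. Equation (3.3) contains no derivative of $\nu$ and still holds by approximation.

Inserting (3.8) and (3.9) into (3.4) gives

$$
\delta\ln r_0>1+\frac{X_0}{4G_0r_0^4}.
\tag{3.10}
$$

Using $X_0\le2I$, we conclude that

$$
\delta\ln M_{\rm eff}^2=\frac{X_0}{I}-2\,\delta\ln r_0<-\frac{X_0}{2G_0r_0^4}=\frac{\delta\rho}{2|\sigma_0|}.
$$

Since $\delta\rho$ is negative, this is the inequality

$$
\boxed{\;\frac{d\ln M_{\rm eff}^2}{d\rho}>\frac1{2|\sigma_0|}\ge\frac1{2(T-\rho)}\;}
\tag{3.11}
$$

Integrating from the static vacuum gives the first bound in (1.1). Inserting that bound into (2.16) gives

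$$
\mathcal P_{\rm T}=\frac2{3\pi^2}\int_0^\rho\frac{d\rho'}{M_{\rm eff}^4(\rho')}<\frac{2}{3\pi^2M_{\rm Pl}^4}\Big(\rho-\frac{\rho^2}{2T}\Big).
\tag{3.12}
$$

Together with $\rho<T$ from (2.5), this completes the proof of (1.1).

The tensor spectrum is thus below its four-dimensional value both at equal $H$ and at equal $\rho$. Reference [7] uses a third measure, $M_{\rm exp}^2/M_{\rm eff}^2$ with $M_{\rm exp}^2=\rho/(3H^2)$. This is also smaller than one: since $M_{\rm eff}$ increases, (3.12) gives $H^2/M_{\rm eff}^2>\rho/(3M_{\rm eff}^4)$.

With the observed scalar amplitude $\mathcal P_{\rm S}\simeq2.1\times10^{-9}$, the bound becomes

$$
\frac{\mathcal P_{\rm T}}{\mathcal P_{\rm S}}<5\times10^{-55}\,\frac{T}{{\rm TeV}^4}.
\tag{3.13}
$$

Here $T$ is measured with the visible brane metric. It is of order ${\rm TeV}^4$ when the extra dimension solves the hierarchy problem.

### 3.2 The bound is optimal

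Take one pinned field with

$$
V=-V_0\,e^{-4x_*\phi/\sqrt3},\qquad V_0>0,\qquad \tfrac12<x_*<1 .
$$

Such potentials are familiar from the general continuum clockwork [15]. In terms of $x=\phi'/(\sqrt{12}\,G)$, $\kappa=(Gr)^{-2}$ and $A=\ln r$, the equations (2.3) become $V=-6G^2(1-x^2-\kappa)$ and

$$
\frac{dx}{dA}=4(1-x^2)(x_*-x)-\kappa(4x_*-x),\qquad \frac{d\kappa}{dA}=(8x^2-2+2\kappa)\kappa .
\tag{3.14}
$$

We tune the tensions so that the static vacuum is the fixed point $(x,\kappa)=(x_*,0)$. Call its total warping $f_s$. On the hidden brane both $V$ and $G$ are fixed, so $x_\pi^2+\kappa_\pi=x_*^2$.

The fixed point is a saddle. Toward the visible brane, the contracting direction is $x_*-x=3x_*\kappa/(2+4x_*^2)$ and the expanding direction is $\kappa=0$. For small $\kappa_\pi$ the initial data satisfy $x_*-x\simeq\kappa/(2x_*)$, which is a larger slope because $x_*<1$. The orbit therefore leaves the saddle along $\kappa=0$ with $x$ decreasing.

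It follows that any prescribed value $x_0\in(\frac12,x_*)$ is reached on the visible brane, with $\kappa_\pi\to0$ as $f_s\to\infty$. Along these orbits $\kappa$ decays exponentially, so $\int\kappa\,dA=O(\kappa_\pi)$. They are stable, since $ur^2=4x^2/\kappa>2$.

Let $\theta=\operatorname{artanh}x$. The fixed field range implies $\int x\,dA=x_*\ln f_s$. Integrating the first equation of (3.14) then gives

$$
4x_*\ln\frac{f_\pi}{f_s}=\theta_*-\theta_0+O(\kappa_\pi).
$$

The integral for $M_{\rm eff}^2$ is dominated by the neighbourhood of the hidden brane, where the solution approaches the static one. So $M_{\rm eff}^2/M_{\rm Pl}^2$ has the same limit as $f_\pi^2/f_s^2$. Using also that $V$ is fixed on the visible brane, we find for $f_s\to\infty$

$$
\frac{M_{\rm eff}^2}{M_{\rm Pl}^2}=\exp\Big(\frac{\theta_*-\theta_0}{2x_*}\Big),\qquad 1-\frac\rho T=\frac{\cosh\theta_0}{\cosh\theta_*}.
\tag{3.15}
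$$

Now let $x_*\to1$ at fixed $\theta_*-\theta_0$. Then $M_{\rm eff}^2/M_{\rm Pl}^2\to(1-\rho/T)^{-1/2}$ for every $\rho<T$. By (2.16), the bound (3.12) is approached as well. Hence (1.1) is optimal.

### 3.3 Large extra dimensions and the Randall–Sundrum scenario

To see where the enhancement of [2, 7] is lost, consider one pinned field and put $\psi=(Y-GX)/r^2$. For the response to $\delta\rho$ we have $X(L)=0$, $X(0)=\delta I$ and $\psi(0)=\delta\ln r_0$. By (2.18), the ratio $R=X/\psi$ obeys

$$
R'=-2r^2+\frac1{r^4}\Big[\frac{4(r^2+GR)^2}{u}-R^2\Big].
$$

Moreover, $d\ln M_{\rm eff}^2/d\ln H^2=1-R(0)/(2I)$. As $H\to0$, the leading solution is $R=2r^2J$ with $J=f^{-2}\int_z^Lf^2$. Since $J'=-1-2GJ$, the next order gives

$$
\frac{dM_{\rm eff}^2}{dH^2}\Big|_{H=0}=4M^3\int_0^L\Big[\frac{J'^2}{-G'}-J^2\Big]dz .
\tag{3.16}
$$

The second term alone reproduces the earlier results. For $f=1$ it gives the relative correction $-\frac23H^2L^2$ of the LED case. For $f^2=e^{\mu z}$ and $\omega=e^{-\mu L}$ it gives

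$$
-\frac{H^2}{\mu^2}\Big(\frac1\omega-3+\frac{2\mu L\,\omega}{1-\omega}\Big),
$$

which is the RS result of [2, 7].

The first term describes the relaxation of the stabilizer and is absent from those calculations. To remove it one would need a large scalar gradient $u=-G'$. But this gradient also curves the geometry, and (3.11) shows that the first term always dominates.

For a nearly flat extra dimension this is elementary. The Cauchy–Schwarz inequality gives

$$
\int_0^L\frac{J'^2}{-G'}\,dz\ge\frac{J(0)^2}{G_0-G_\pi}.
$$

When $|G|L\ll1$, the right-hand side far exceeds $\int J^2\simeq L^3/3$. At order $H^2$, suppression in this case therefore holds for either sign of $\sigma_\pi$.

## 4 Remote inflation

### 4.1 Effective Planck mass and Hubble rate

Now let $\rho_0=0$ and $\delta\rho_\pi>0$, with a single stabilizer obeying (2.17). The response solves (2.18) with $m^2=0$. Equations (2.8), (2.14) and (2.15) give its boundary conditions:

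$$
X(0)=\frac{4Y}{\beta_0ur^2},\qquad X(L)=\frac{r_\pi^4\,\delta\rho_\pi}{6}-\frac{4Y}{\beta_\pi ur^2}.
\tag{4.1}
$$

These are the Euler–Lagrange conditions of the functional

$$
\tfrac12\mathcal B(Y,Y)+\tfrac16r_\pi^2\,\delta\rho_\pi\,Y(L).
$$

By stability it has a unique minimum. Replacing $Y$ by $-|Y|$ does not increase it, so $y\equiv-Y\ge0$. Equations (4.1) and (2.16) then imply $X(0)\le0$ and $X(L)\ge-\delta I$.

Define $\Omega=(y+GX)/r^2$. From (2.18) we obtain

$$
X'=2r^2\Omega-\frac{4y}{ur^2},\qquad \Omega'=-\frac{X}{r^4}-\frac{4Gy}{ur^4},\qquad \Big(\frac y{r^2}\Big)'=\frac{uX-2Gy}{r^2}.
\tag{4.2}
$$

Where $X\ge0$, the larger of $\Omega$ and $y/r^2$ is $\Omega$, and it is non-increasing. Where $X\le0$, the larger is $y/r^2$, and it is again non-increasing. Their maximum is therefore non-increasing on the whole interval. At $z=0$ it equals $-\Psi(0)=-\delta\ln r_0$, so

$$
\Omega(z)\le-\delta\ln r_0 .
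\tag{4.3}
$$

Integrating the first equation of (4.2) now gives $-\delta I\le X(L)-X(0)<-2I\,\delta\ln r_0$. Equivalently,

$$
\frac{dM_{\rm eff}^2}{d\rho_\pi}>0 .
\tag{4.4}
$$

At a given visible Hubble rate, remote inflation thus also suppresses the tensor modes.

The Hubble rate itself is bounded. By (2.14), (4.1) and (4.3) we have $\delta\ln r_\pi\ge-\Omega(L)\ge\delta\ln r_0$. The total warping $f_\pi$ therefore never falls below its static value $f_s$. Furthermore, (2.3) gives $(G^2-r^{-2})'=-2Gu\le0$, and hence $H^2(1-f_\pi^{-2})\le G_0^2$. Restoring $M$, we obtain

$$
H^2\le\frac{1}{1-f_s^{-2}}\Big(\frac{T}{6M^3}\Big)^2,\qquad \mathcal P_{\rm T}<\frac{T^2}{18\pi^2M^6M_{\rm Pl}^2\,(1-f_s^{-2})}.
\tag{4.5}
$$

For strong warping and $T/(6M^3)=1$ TeV, this gives $H\lesssim1$ TeV and $\mathcal P_{\rm T}/\mathcal P_{\rm S}<2\times10^{-23}$.

### 4.2 Tensor-to-scalar ratio

Suppose that a canonical inflaton $\chi$ on either brane rolls slowly in a potential $\rho_a(\chi)$. Suppose also that the bulk modes are heavy and the later evolution is adiabatic. We then take as input the standard expression

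$$
\mathcal P_{\rm S}=\frac{H_a^4}{4\pi^2\dot\chi^2},
$$

where $H_a=1/r_a$ and the dot refers to proper time on that brane. None of our bounds relies on this input.

The first law (2.16) can be written as $d\mathcal P_{\rm T}/d\rho_a=\pi^2\mathcal P_{\rm T}^2/(6H_a^4)$. In slow roll, $\rho_a$ changes by $-3\dot\chi^2$ per e-fold. The tensor tilt $n_{\rm T}$ therefore satisfies

$$
\frac{\mathcal P_{\rm T}}{\mathcal P_{\rm S}}=\frac{4\dot\chi^2}{H_a^4\,M^3I}=-8n_{\rm T}.
\tag{4.6}
$$

This holds for any $N$ and to all orders in $H$. Under the stated conditions it gives the tensor-to-scalar ratio of remote inflation, and it shows that the four-dimensional consistency relation is preserved.

## 5 Linear Dilaton model

### 5.1 Generalities

The LD model has $\phi=M^{3/2}S/\sqrt3$ and $V=-2k^2M^3e^{-2S/3}$. As in [7], strong brane potentials pin the dilaton to $S(0)=0$ and $S(L)=\ln\Sigma$. The static vacuum has

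$$
T=4kM^3,\qquad \sigma_\pi=4kM^3\Sigma^{-1/3},\qquad M_{\rm Pl}^2=\frac{M^3}{k}(\Sigma-1).
$$

The inflaton is on the visible brane.

The general bulk solution is due to Meissner and Olechowski [16]. We use it in the following form, which allows the junction conditions to be solved. Set

$$
dz=e^{S/3}\frac{dt}{k},\qquad e^S=\frac{p^3}{q},\qquad r^2=p\,q^{1/3}.
$$

With dots now denoting $d/dt$, the field equations (2.3) become

$$
\ddot p=p,\qquad \ddot q=q+\frac{6p}{k^2},\qquad \dot p\,\dot q=pq+\frac{3p^2}{k^2}.
\tag{5.1}
$$

Introduce $P=\dot p/p$, $Q=\dot q/q$ and $w=k^2q/(3p)>0$. Then

$$
G=\frac k6e^{-S/3}(3P+Q),\qquad \dot S=3P-Q,\qquad PQ=1+\frac1w,\qquad H^2=\frac{k^2}{3w_0}.
\tag{5.2}
$$

### 5.2 The expanding case with dilaton stabilization

On the hidden brane the junction condition is $3P_\pi+Q_\pi=4$. Equivalently,

$$
(3P_\pi-1)(1-P_\pi)=\frac1{w_\pi}.
\tag{5.3}
$$

This forces $\frac13<P_\pi<1$. After a shift of $t$ we must therefore have $p\propto\cosh t$, and (5.1) gives

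$$
P=\tanh t,\qquad w=(t-c)\tanh t-1,\qquad e^S\propto\frac{\cosh^2t}{w},
\tag{5.4}
$$

with a constant $c$. Positivity of $w$ requires $t>\max(0,c)$ throughout the interval. So $P$ and $w$ are both positive and increasing.

The pinning conditions give

$$
\Sigma=\frac{w_0(1-P_0^2)}{w_\pi(1-P_\pi^2)}.
\tag{5.5}
$$

Combining this with (5.3) and with the visible junction condition, we obtain the exact results

$$
H^2=H_*^2\,(1-P_0^2)\,\frac{3P_\pi-1}{1+P_\pi},\qquad H_*^2\equiv\frac{k^2}{3\Sigma},
\tag{5.6}
$$

$$
\frac{\rho}{kM^3}=4-3P_0-\frac{1+3H^2/k^2}{P_0},\qquad
M_{\rm eff}^2=\frac{M^3}{k}(1-P_0^2)\Big[t+\sinh t\cosh t\Big]_{t_0}^{t_\pi}.
\tag{5.7}
$$

The two endpoints are related by the constancy of $c$:

$$
t_\pi-t_0=\frac{1+w_\pi}{P_\pi}-\frac{1+w_0}{P_0}.
\tag{5.8}
$$

Equations (5.3)–(5.8) solve the two-brane problem. They show that every de Sitter solution, stable or not, obeys

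$$
H^2<H_*^2<\frac{kM^3}{3M_{\rm Pl}^2},\qquad \rho<(4-2\sqrt3)\,kM^3 .
\tag{5.9}
$$

The solution simplifies for a large hierarchy. From $w_\pi>w_0$ and (5.5) we get $1-P_\pi^2<1/\Sigma$, while (5.6) gives $w_0>\Sigma$. At fixed $P_0$, equation (5.8) then yields $w_\pi/w_0=1/P_0+O(\ln\Sigma/\Sigma)$. Up to corrections of this order,

$$
M_{\rm eff}^2=\frac{M_{\rm Pl}^2}{P_0},\qquad \rho=kM^3\Big(4-3P_0-\frac1{P_0}\Big),\qquad P_0=\sqrt{1-\frac{H^2}{H_*^2}} .
\tag{5.10}
$$

These expressions satisfy the first law (2.16). Expanding in $H^2$, with $\Sigma\simeq(2kL/3)^3$, gives

$$
\frac{M_{\rm eff}^2}{M_{\rm Pl}^2}=1+\tfrac49H^2kL^3+\dots,
$$

which is the perturbative result of [7].

For stability, note that $ur^2=w(3P-Q)^2/3$. Both $w$ and $3P-Q$ increase with $t$, and $w_0>\Sigma$. The criterion $ur^2>2$ therefore holds for $P_0>1/\sqrt3+O(\Sigma^{-1/2})$.

At $P_0=1/\sqrt3$ the energy density in (5.10) reaches its maximum, and the stable branch ends. At this endpoint

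$$
H^2=\frac{2kM^3}{9M_{\rm Pl}^2},\qquad M_{\rm eff}^2=\sqrt3\,M_{\rm Pl}^2 .
\tag{5.11}
$$

At fixed $H$, the tensor spectrum is thus suppressed by at most a factor $\sqrt3$. For $k=M=1$ TeV, inflation requires $H\lesssim2\times10^{-13}$ GeV.

## 6 Comparison to results in the literature

The enhancement in [2, 7] is correct for the idealized stabilizer assumed there, and we recovered it as one term of (3.16). Our result shows that no stable set of canonical bulk scalars obeying (i) and (iii) can realize it. In the strongly warped RS case, the earlier slope is $d\ln M_{\rm eff}^2/d\rho=-1/(2T)$ at $\rho=0$. By (3.11), the actual slope is at least $+1/(2T)$.

Reference [7] finds no upper limit on $H$ in the dilaton-stabilized LD model or in remote RS inflation. Equations (5.9) and (4.5) supply such limits. They come from the junction conditions and the full Einstein equations, and so they are not visible in the requirement $M_{\rm eff}^2>0$.

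The displacement of the radion by brane matter was computed perturbatively in the Goldberger–Wise model in [17]. Frolov and Kofman [11] used a trial function to bound the radion mass on de Sitter branes. We have borrowed that variational idea and applied it to the response to a source. Stability with several scalars and flat branes was studied in [18]. We are not aware of an earlier bound on $M_{\rm eff}$ or $\mathcal P_{\rm T}$ that holds for arbitrary potentials and to all orders in $\rho$.

The well-known enhancement on a single positive-tension brane [1] does not conflict with our result. That geometry violates assumption (i) and does not address the hierarchy problem.

## 7 Conclusions

We have shown that stability fixes the direction in which a warped extra dimension changes the inflationary tensor spectrum. With the inflaton on the visible brane, the effective Planck mass grows at least as fast as $(1-\rho/T)^{-1/2}$, for any number of stabilizing scalars. The resulting bound (1.1) is optimal. For a single stabilizer, remote inflation raises the Planck mass as well, and the visible tension limits its Hubble rate. In the LD model the exact solution ends at a finite $H$, where $M_{\rm eff}^2$ has grown by a factor $\sqrt3$.

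For TeV-scale tensions, all these spectra are unobservably small. A detection of primordial tensor modes would require such a model to leave the framework used here. Possibilities include a direct coupling of the inflaton to the stabilizer, a bulk inflaton, a phase transition between inflation and the present vacuum, a hidden brane of negative tension, or gravitational terms beyond (2.1). We have not determined whether (4.4) extends to several stabilizers.

## Appendix A: Variational principle for the scalar modes

An admissible pair is specified by a function $\xi$ with square-integrable derivative and by the number $\Psi(0)$. The form $\mathcal U$ has leading term $\int r^4\xi'^2$ and bounded coefficients on a compact interval. The quotient $\mathcal U/\mathcal N$ therefore attains its minimum $m^2$ at a smooth pair $v$. We must show that $v$ solves (2.8) and (2.9) separately.

At the minimum, the right-hand side of (2.12) vanishes for every admissible $\tilde v$. The choice $\tilde\xi=0$, $\tilde\Psi=r^{-2}$ shows that

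$$
\Lambda(z)=\int_0^zr^2E_H\,dz_1
$$

vanishes at $z=L$ as well as at $z=0$. For general $\tilde v$, equation (2.7) then gives

$$
2\int r^4\tilde\Psi E_H\,dz=\tfrac23\int\Lambda\,r^2\,\phi'\!\cdot\tilde\xi\,dz .
$$

Since $\tilde\xi$ is arbitrary, we obtain the boundary conditions of section 2.3 together with $r^4E=-\frac23\Lambda r^2\phi'$. Inserting this into (2.10) gives

$$
(r^2\Lambda')'=2ur^2\Lambda .
$$

Multiplying by $\Lambda$ and integrating yields $\int r^2(\Lambda'^2+2u\Lambda^2)\,dz=0$, so $\Lambda=0$. Hence $E_H=E=0$, and $m^2$ belongs to the scalar spectrum. This proves (2.13).
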